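\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\title[Best approximation on SU(2)]{Best Approximation on \texorpdfstring{$\mathrm{SU}(2)$}{SU(2)} beyond the Linear Favard Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the sharp error of linear approximation by spins below \(k\), found by Solyanik for even functions on \(\SU\) with bounded Laplacian, drops by a fixed factor when nonlinear methods are admitted. For real functions the factor is at most \(0.998\) for every \(k\) and at most \(0.99\) for large \(k\). Thus the constant given by the H\"ormander--Bernhardsson function is not the constant of best approximation. For the classes \(\|(-\Delta)^rf\|_\infty\le1\) with real \(r>1/2\) we find the linear error exactly and again obtain the factor \(0.998\). The ratio of the best error to the linear error, which equals one on the circle, is here \(O(\min\{k,r\}^{-1/2})\). Finally, on every sphere of dimension at least two we separate the Favard and Bohr constants uniformly in the degree. This answers a question left open by Solyanik.
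\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mean reading of a quantum circuit with one adjustable single-qubit gate depends on the rotation that the gate performs, and so it is an even function on \(\SU\). In this paper we ask how closely such a response can be matched at all rotations by a polynomial of spins below \(k\), given only a bound on a power of its Laplacian. The question has two versions. One may require the polynomial to depend linearly on the response, or one may choose the best polynomial for each response separately. We prove that the second version has a smaller answer, by a factor that does not tend to one as \(k\) grows.

On the circle the two versions have the same answer, as Favard showed in 1937~\cite{Favard}. In 1964 Newman and Shapiro obtained Jackson's estimate on spheres~\cite{NS}, and in 1971 Ragozin treated projective spaces~\cite{Ragozin}. In 1983 Kamzolov found the order of the Bohr--Favard inequality on compact symmetric spaces of rank one~\cite{Kamzolov}. Extremal relations for the related Jacobi convolution classes were studied by Rafal'son~\cite{Rafalson}.

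The sharp constants that concern us were found by Solyanik in 2026. For even functions on \(\SU\) with Laplacian bounded by one, he determined the smallest linear error \(h_k\) and identified it with the constant of the whole sphere \(S^3\) at degree \(2k\)~\cite[Theorem~1]{S2}. He also proved that
\begin{equation}\label{eq:beta}
 4k^2h_k\le\lim_{j\to\infty}4j^2h_j=\beta_3
 =\frac{\|\varphi\|_1}{2\pi}\int_0^\infty\frac{dt}{\varphi(it)}\simeq2.851 .
\end{equation}
Here \(\varphi\) is the H\"ormander--Bernhardsson function, the unique entire function of exponential type at most one with \(\varphi(0)=1\) and least norm in \(L^1(\mathbb R)\)~\cite{HB,BORS}. In the preceding paper~\cite{S1} he showed that on \(S^2\) and \(S^3\) the constant of best approximation is strictly smaller than the Bohr constant at each fixed degree \(n\ge2\). A separation uniform in \(n\) is listed there as open~\cite[\S\,2]{S1}. It therefore remained possible that \(\beta_3\) is also the asymptotic constant of best approximation.

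We show that it is not. For real responses the best error is at most \(0.998\,h_k\) for every \(k\), and at most \(0.99\,h_k\) for large \(k\) (Section~\ref{sec:gap}). The first bound holds with any power \(r>1/2\) of the Laplacian. To prove it we first extend Solyanik's theorem to these powers, with an exact formula for the linear error and for its asymptotic constant (Section~\ref{sec:linear}).

For smoother responses the advantage becomes arbitrarily large. Measured against the \(r\)th power of the first omitted eigenvalue, the linear constant grows at least like \(\min\{k,r\}\), and the best constant at most like the square root of this number (Section~\ref{sec:smooth}). Finally, we prove the uniform separation asked for in~\cite{S1} on every sphere \(S^d\), \(d\ge2\) (Section~\ref{sec:spheres}). The numerical factors above are not optimal, and we find the exact best error only for \(k=r=1\).

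The separation comes from the dual problem. A measure that annihilates polynomials can be split into pairs of nearby points of opposite sign, and the residual kernels centred at two such points partly cancel near their bisector. Transport between the positive and negative parts of an annihilating measure is also used by Gorbachev for H\"older classes~\cite[\S\,3.2]{G26}. The square root comes from localization and an \(L^1\to L^2\) estimate, in the manner of the work of Fefferman, Stein and Tomas on spherical multipliers~\cite{Fefferman,Tomas}. In our case the missing spins improve that estimate.

\section{The group, the kernels and the dual problem}\label{sec:setting}

We keep the normalizations of~\cite[\S\,2]{S2}. The group \(\SU\) is the unit sphere \(S^3\), \(d\sigma\) is normalized area, and \(\cL=-\Delta_{S^3}\). Until Section~\ref{sec:spheres}, functions and measures are even unless stated otherwise. The orthogonal projection onto spin \(j\), that is, onto the harmonics of degree \(2j\), is \(P_j\), and the corresponding eigenvalue is \(\lambda_j=4j(j+1)\). The sum of the spins below \(k\) is \(\cV_k\). Note that \(\cV_m\cV_n\subset\cV_{m+n-1}\).

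The rotation angle \(\theta(x,y)\in[0,\pi]\) between two gates is given by \(\cos(\theta/2)=|x\cdot y|\). An even \(2\pi\)-periodic function \(R\) defines the kernel \(R_x(y)=R(\theta(x,y))\) and the convolution \(R*\mu(x)=\int R_x\,d\mu\). The law of \(\theta\) and the characters are
\[
 d\nu=\frac{1-\cos\theta}\pi\,d\theta,\qquad
 \chi_j=1+2\sum_{l=1}^j\cos l\theta
 =\frac{\cos j\theta-\cos(j+1)\theta}{1-\cos\theta}.
\]
The \(\chi_j\) are orthonormal for \(\nu\), and \(P_j\) is convolution with \((2j+1)\chi_j\). Norms of kernels refer to \(\nu\).

For \(r>1/2\) let \(W^r\) be the class of real continuous even functions with \(\|\cL^rf\|_\infty\le1\), where the power is defined spectrally. The two errors to be compared are
\[
 h_{k,r}=\inf_A\sup_{f\in W^r}\|f-Af\|_\infty,\qquad
 E_{k,r}=\sup_{f\in W^r}\min_{p\in\cV_k}\|f-p\|_\infty ,
\]
where \(A\) runs over the linear operators with values in \(\cV_k\). Thus \(h_{k,1}=h_k\). We write \(E^{\mathbb C}_{k,r}\) for the second error on complex functions.

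We next represent the kernel of \(\cL^{-r}\) by elementary kernels. For \(u>0\) and \(\tau=\tanh(u/2)\), summation of a geometric series gives
\begin{equation}\label{eq:g}
 \begin{aligned}
 g_u(\theta)&:=2\cosh\frac u2\sum_{j\ge0}e^{-(j+1/2)u}\chi_j(\theta)\\
 &=\frac{\cosh u+1}{\cosh u-\cos\theta}
 =\frac1{\sin^2(\theta/2)+\tau^2\cos^2(\theta/2)} .
 \end{aligned}
\end{equation}
This function decreases on \([0,\pi]\) and is at least one. Since \(\lambda_j=4(j+\frac12)^2-1\), the binomial series gives, for all real \(j>0\),
\begin{equation}\label{eq:M}
 \begin{gathered}
 (2j+1)\lambda_j^{-r}=\int_0^\infty e^{-(j+1/2)u}M_r(u)\,du,\\
 M_r(u)=\frac2{4^r}\sum_{n\ge0}\frac{(r)_n}{4^nn!}\,
 \frac{u^{2r+2n-2}}{\Gamma(2r+2n-1)} ,
 \end{gathered}
\end{equation}
where \((r)_n\) is the rising factorial. One has \(0<M_r(u)\le C_ru^{2r-2}e^u\) and \(M_1(u)=\frac12\cosh(u/2)\). Hence every \(f\in W^r\) equals \(\int f\,d\sigma+G_r*\cL^rf\), with
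\begin{equation}\label{eq:G}
 G_r=\int_0^\infty M_r(u)\Bigl(\frac{g_u}{2\cosh(u/2)}-e^{-u/2}\Bigr)du .
\end{equation}
The integral converges in \(L^1(\nu)\), because the bracket has norm \(O(e^{-3u/2})\).

By the Hahn--Banach theorem the distance from \(f\) to \(\cV_k\) is the supremum of \(|\int f\,d\mu|\) over measures of total variation \(\|\mu\|=1\) that annihilate \(\cV_k\). Therefore
\begin{equation}\label{eq:dual}
 E_{k,r}\le\sup\{\|G_r*\mu\|_1:\ \mu\text{ real},\ \mu\perp\cV_k,\ \|\mu\|=1\}.
\end{equation}
The same holds for \(E^{\mathbb C}_{k,r}\) with complex measures. Subtracting a cosine polynomial of degree less than \(k\) from \(G_r\) does not change \(G_r*\mu\).

To localize measures we use a kernel of Fej\'er--Korovkin type; compare~\cite{NS} and~\cite[Lemma~5.1]{LQ}. For \(m\ge1\) put \(b_l=\sin\frac{2\pi(l+1)}{m+2}\). Since \(b_0+\dots+b_m=0\), the quotient \(|\sum_{l=0}^mb_le^{il\theta}|^2/(1-\cos\theta)\) is a nonnegative cosine polynomial of degree less than \(m\). Let \(w_m\) be its multiple of integral one. From \(b_{l-1}+b_{l+1}=2b_l\cos\frac{2\pi}{m+2}\) and \(b_{-1}=b_{m+1}=0\) we obtain \(\int w_m\cos\theta\,d\nu=\cos\frac{2\pi}{m+2}\), that is,
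\begin{equation}\label{eq:w}
 \int w_m\sin^2\frac\theta2\,d\nu=\sin^2\frac\pi{m+2}.
\end{equation}

\section{Sharp linear approximation for powers of the Laplacian}\label{sec:linear}

In this section we show that Solyanik's interpolation nodes are optimal for every \(r>1/2\). We also obtain the bounds for the residual kernel on which the next section depends.

Fix \(k\ge1\) and put \(N=k+1\), \(\ell=\pi/N\). Take the monic polynomial of degree \(k\) in \(\cos\theta\) with least norm in \(L^1(\nu)\), and let \(Q\) be its multiple with \(Q(0)=1\). It has simple zeros \(0<a_1<\dots<a_k<\pi\), and \(s=\sgn Q\) is orthogonal in \(L^2(\nu)\) to the cosine polynomials of degree less than \(k\)~\cite[\S\,3]{S2}. Put \(\Psi=(1-\cos\theta)Q\).

Let \(T\) be a trigonometric polynomial of degree at most \(k\). The even part of \(T-T(0)\) is divisible by \(1-\cos\theta\), so
\begin{equation}\label{eq:repr}
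 \frac1{2\pi}\int_{-\pi}^\pi Ts\,d\theta=c\,T(0),\qquad
 c=\frac1{2\pi}\int_{-\pi}^\pi s\,d\theta=\frac1{2\pi}\int_{-\pi}^\pi|Q|\,d\theta .
\end{equation}
The last equality is the case \(T=Q\). The first lemma says that the arches of \(\Psi\) can be neither short nor flat. The identity for \(\Psi'\) in its proof is a periodic analogue of a property of \(\varphi\); see~\cite{BORS}.

\begin{lemma}\label{lem:zeros}
The points \(0,\pm a_1,\dots,\pm a_k\) divide the circle into arcs longer than \(\ell\). In particular,
\begin{equation}\label{eq:zeros}
 j\ell<a_j<(j+\tfrac12)\ell .
\end{equation}
If \(I=[a,a+\ell]\) lies between consecutive zeros of \(Q\) in \((0,2\pi)\), then
\begin{equation}\label{eq:arch}
 |\Psi(\theta)|\ge\frac{\pi c}2\,p_I(\theta),\qquad
 p_I(\theta)=\frac{(\theta-a)(a+\ell-\theta)}\ell,\quad\theta\in I .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that one of the arcs, \((b,b')\), has length at most \(\ell\). Choose the sign in \(\tilde s=\pm\sgn\sin N(\theta-b)\) so that \(\tilde s=s\) on this arc. The function
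\[
 T(\theta)=\Psi(\theta)\Big/\Bigl(\sin\frac{\theta-b}2\,\sin\frac{\theta-b'}2\Bigr)
\]
is a trigonometric polynomial of degree \(k\). It vanishes at \(0\), where \(\Psi\) has a double zero, and it has the sign \(s\) outside the arc. It is orthogonal to \(s\) by~\eqref{eq:repr}, and to \(\tilde s\) because \(\tilde s\) has no frequencies below \(N\). Since \(T(s-\tilde s)\ge0\), it follows that \(s=\tilde s\) almost everywhere. This contradicts \(c>0\). Counting arcs from \(0\) and from \(\pi\) gives~\eqref{eq:zeros}.

A smooth function \(F\) that vanishes at \(0\) and \(\pi\) satisfies
\begin{equation}\label{eq:jumps}
 \int_0^\pi F's\,d\theta=2\sum_{j=1}^k(-1)^{j-1}F(a_j).
\end{equation}
Take \(F=Q\sin\theta/(\cos\theta-\cos a_j)\) and apply~\eqref{eq:repr} to \(F'\). This gives \(2|Q'(a_j)|=\pi c/(1-\cos a_j)\), that is, \(|\Psi'(a_j)|=\pi c/2\).

Let \(b<b'\) be consecutive zeros of \(Q\) in \((0,2\pi)\). Up to a constant, \(\Psi\) is a product of real shifts of \(\sin(\theta/2)\). Both \(|\sin t|\) between its zeros and \((\sin t)/t\) on \((-\pi,\pi)\) are logarithmically concave. Hence so is \(|\Psi(\theta)|/((\theta-b)(b'-\theta))\) on \([b,b']\). Its value at both ends is \(\pi c/(2(b'-b))\), and therefore
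\[
 |\Psi(\theta)|\ge\frac{\pi c}2\Bigl(\frac1{\theta-b}+\frac1{b'-\theta}\Bigr)^{-1}.
\]
The right side decreases when \([b,b']\) is replaced by \(I\).
\end{proof}

We compare \(Q\) with the polynomial whose zeros are the upper bounds in~\eqref{eq:zeros}:
\[
 Q_0(\theta)=\frac{(1-\cos(\ell/2))\cos N\theta}{\cos\theta-\cos(\ell/2)} .
\]
Each quotient \((\cosh v-\cos a_j)/(\cosh v-\cos(j+\frac12)\ell)\) increases with \(v\), also for \(j=0\) if we put \(a_0=0\). Consequently
\begin{equation}\label{eq:mono}
 Q(iv)/Q_0(iv)\quad\text{and}\quad|\Psi(iv)|/\cosh Nv
 \qquad\text{increase for }v\ge0 .
\end{equation}

Put \(R_u=Qg_u\). By~\eqref{eq:g}, \(g_u-R_u/Q(iu)\) is a cosine polynomial of degree less than \(k\). Thus \(R_u\) is a multiple of the interpolation remainder of \(g_u\), and its norm can be computed.

\begin{lemma}\label{lem:norm}
For \(u>0\) and \(\tau=\tanh(u/2)\),
\begin{equation}\label{eq:norm}
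 \|R_u\|_1=\frac c\tau\int_u^\infty\frac{\Psi(iu)}{\Psi(iv)}\,dv
 \le c\,\min\Bigl\{2,\frac\ell{2\tau}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Put \(d_j=c-\pi^{-1}\int_0^\pi s\cos j\theta\,d\theta\), so that \(d_0=\dots=d_k=0\), and let \(\Phi(u)=\sum_jd_je^{-ju}\). Since \(\int\chi_js\,d\nu=d_{j+1}-d_j\), the series~\eqref{eq:g} gives
\[
 \|R_u\|_1=Q(iu)\int g_us\,d\nu=2\sinh u\;Q(iu)\,\Phi(u).
\]
The functional \(\Lambda F=cF'(0)-\pi^{-1}\int_0^\pi F's\,d\theta\) takes the value \(jd_j\) on \(\sin j\theta\). Hence \(-\Phi'(u)=\Lambda F_u\), where
\[
 F_u=\sum_{j\ge1}e^{-ju}\sin j\theta=\frac{\sin\theta}{2(\cosh u-\cos\theta)} .
\]
The difference \(F_u-F_uQ/Q(iu)\) is a sine polynomial of degree at most \(k\), which \(\Lambda\) annihilates. By~\eqref{eq:jumps}, \(\Lambda(F_uQ)=cF_u'(0)\). Thus \(-\Phi'(u)=c/(2|\Psi(iu)|)\), and integration proves the equality in~\eqref{eq:norm}.

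The bound \(2c\) follows from \((1-\cos\theta)g_u\le2\). For \(v\ge u\), \eqref{eq:mono} gives
\[
 \frac{\Psi(iu)}{\Psi(iv)}\le\frac{\cosh Nu}{\cosh Nv}\le\frac1{\cosh N(v-u)},
\]
and the last function has integral \(\ell/2\).
\end{proof}

By~\eqref{eq:G}, the kernel
\begin{equation}\label{eq:kappa}
 \kappa=\int_0^\infty R_u\,\rho_r(u)\,du,\qquad
 \rho_r(u)=\frac{M_r(u)}{2\cosh(u/2)\,Q(iu)}>0,
\end{equation}
differs from \(G_r\) by a cosine polynomial of degree less than \(k\). It has the sign \(s\).

\begin{theorem}\label{thm:linear}
For \(k\ge1\) and \(r>1/2\) the linear operator \(f\mapsto f-\kappa*\cL^rf\) is optimal, and
\begin{equation}\label{eq:h}
 h_{k,r}=\|\kappa\|_1=c\int_0^\infty\frac{\Omega_r(v)}{Q(iv)}\,dv,\qquad
 \Omega_r(v)=\frac{\int_0^vM_r(u)\sinh(u/2)\,du}{\cosh v-1}.
\end{equation}
The same number is the smallest linear error for complex functions, and for arbitrary functions on \(S^3\) with polynomials of degree less than \(2k\). Moreover,
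\begin{equation}\label{eq:limit}
 \lim_{k\to\infty}(2k)^{2r}h_{k,r}
 =\frac{\|\varphi\|_1}{2\pi r\,\Gamma(2r-1)}\int_0^\infty\frac{t^{2r-2}}{\varphi(it)}\,dt .
\end{equation}
\end{theorem}

For \(r=1\) one has \(\Omega_1=1/4\), and we recover the value and the limit found in~\cite{S1,S2}.

\begin{proof}
The operator takes values in \(\cV_k\) and has error at most \(\|\kappa\|_1\). For the lower bound we average as in~\cite{S2}. Restrict a competitor to polynomials and average it over the rotations of \(S^3\). The error does not increase, and by Schur's lemma the averaged operator annihilates all harmonics of degree at least \(2k\). For a fixed pole \(e\) the polynomials \(G_r*w_m*s_e\) belong to \(W^r\) and contain only such harmonics. As \(m\to\infty\), their values at \(e\) tend to \(\int G_rs\,d\nu=\|\kappa\|_1\). This proves optimality. All \(R_u\) have the same sign, so \(\|\kappa\|_1=\int\|R_u\|_1\rho_r\,du\). Lemma~\ref{lem:norm} and a change in the order of integration give~\eqref{eq:h}.

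On the whole sphere we use~\eqref{eq:M} also for half-integer \(j\). The function \(g_u/(2\cosh(u/2))\) is then replaced by \(1/(2(\cosh(u/2)-x\cdot y))\), of which it is the even part. Regard \(Q\) as a polynomial of degree \(2k\) in \(x\cdot y\). The same construction gives a residual kernel with sign \(s\) and even part \(\kappa\), hence with norm \(\|\kappa\|_1\). The lower bound is unchanged.

For~\eqref{eq:limit} we need the known limits \(Q(z/N)\to\varphi(z)\) and \(2\pi Nc\to\|\varphi\|_1\); compare~\cite{G05,S1}. We recall the argument. Applying~\eqref{eq:repr} to translates of \(Q\) gives \(|Q|\le1\), so the functions \(Q(z/N)\) form a normal family. The periodization of \(\varphi(k\theta)\sin^2(\theta/2)/(\theta/2)^2\) has degree at most \(k\) and equals one at zero. Hence \(2\pi kc\le\|\varphi\|_1\) by~\eqref{eq:repr}. By Fatou's lemma, a limit of \(Q(z/N)\) along a subsequence has integral norm at most \(\liminf2\pi Nc\le\|\varphi\|_1\). It therefore equals \(\varphi\), and both limits follow.

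Now substitute \(v=t/N\) in~\eqref{eq:h}. As \(v\to0\),
\[
 \Omega_r(v)\sim\frac{v^{2r-2}}{4^r\,r\,\Gamma(2r-1)} .
\]
Also \(\Omega_r(v)\le C_rv^{2r-2}e^{2v}\), and \(1/Q(it/N)\le1/Q_0(it/N)\le C(1+t^2)e^{t/N-t}\) by~\eqref{eq:mono}. Dominated convergence completes the proof.
\end{proof}

\section{A uniform gap between best and linear approximation}\label{sec:gap}

The triangle inequality gives \(\|\kappa*\mu\|_1\le h_{k,r}\) in~\eqref{eq:dual}. In this section we show that a measure annihilating \(\cV_k\) cannot come close to equality. For a real kernel \(R\) define the overlap of two translates by
\begin{equation}\label{eq:O}
 O_R(x,y)=\int_{R_xR_y>0}\min\{|R_x|,|R_y|\}\,d\sigma
 =\|R\|_1-\tfrac12\|R_x-R_y\|_1 .
\end{equation}
It is continuous in \((x,y)\). The next lemma arranges a measure into pairs of nearby points, each of which saves its overlap.

\begin{lemma}\label{lem:pairs}
Let \(\mu\perp\cV_k\) and \(\|\mu\|=1\). There is a probability measure \(\Pi\) on pairs of points such that, for every real integrable kernel \(R\),
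\begin{equation}\label{eq:pairs}
 \|R*\mu\|_1\le\|R\|_1-\gamma\int O_R\,d\Pi ,
\end{equation}
where \(\gamma=1\) if \(\mu\) is real and \(\gamma=1/4\) in general. If \(k\ge2\), then also
\begin{equation}\label{eq:moment}
 \int\sin^2\frac{\theta(x,y)}2\,d\Pi\le2\sin^2\ell .
\end{equation}
\end{lemma}

\begin{proof}
Take \(w=w_{k-1}\), or \(w=1\) if \(k=1\). Write \(\mu=\zeta|\mu|\) with \(|\zeta|=1\). Put \(b(z)=\int w_z\,d|\mu|\) and, where \(b(z)>0\), \(\alpha_z=w_z|\mu|/b(z)\). Then \(\alpha_z\) and \(b\,d\sigma\) are probability measures, and \(\mu=\int\zeta\alpha_z\,b(z)\,d\sigma(z)\). Since \(\int\zeta\,d\alpha_z=0\), the formula
\[
 d\Pi_z(x,y)=\bigl(1-\operatorname{Re}\zeta(x)\overline{\zeta(y)}\bigr)\,d\alpha_z(x)\,d\alpha_z(y)
\]
defines a probability measure with both marginals \(\alpha_z\). Set \(\Pi=\int\Pi_z\,b(z)\,d\sigma(z)\).

The function \(R*(\zeta\alpha_z)\) is the mean of \(\frac12(\zeta(x)R_x+\zeta(y)R_y)\) against any measure with both marginals \(\alpha_z\). Splitting off the common part of \(R_x\) and \(R_y\) where they have the same sign gives
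\[
 \tfrac12\|\zeta(x)R_x+\zeta(y)R_y\|_1
 \le\|R\|_1-\bigl(1-\tfrac12|\zeta(x)+\zeta(y)|\bigr)O_R(x,y).
\]
For real \(\mu\) integrate against \(\Pi_z\), which is carried by the pairs with \(\zeta(x)+\zeta(y)=0\). For complex \(\mu\) integrate against \(\alpha_z\otimes\alpha_z\), and use the inequality \(1-\frac12|\zeta+\zeta'|\ge\frac14(1-\operatorname{Re}\zeta\overline{\zeta'})\) for unimodular numbers. Averaging over \(z\) proves~\eqref{eq:pairs}.

If \(k\ge2\), then \(w_z\cV_2\subset\cV_k\), so \(\zeta\alpha_z\) annihilates all quadratic forms. With \(B=\int xx^{\mathsf T}d\alpha_z(x)\) it follows that
\[
 \int(x\cdot y)^2\,d\Pi_z=\operatorname{Tr}B^2\ge(z^{\mathsf T}Bz)^2\ge2z^{\mathsf T}Bz-1 .
\]
Equivalently, \(\int\sin^2(\theta(x,y)/2)\,d\Pi_z\le2\int\sin^2(\theta(x,z)/2)\,d\alpha_z(x)\). Average over \(z\) and apply~\eqref{eq:w}.
\end{proof}

We now bound the overlap from below. Each arch of \(R_u\) occupies a spherical shell, and the shells about \(x\) and \(y\) cross in a ring on the bisector. For an integer \(m\ge1\) put
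\[
 \Sigma_m(u)=\cos\frac\ell4+2\sum_{j=m}^{k-1}\frac j{j+1}\,g_u\bigl((j+\tfrac32)\ell\bigr).
\]

\begin{lemma}\label{lem:overlap}
If \(D=\theta(x,y)\le2m\ell\) and \(\delta=\sin(D/2)\), then
\[
 O_{R_u}(x,y)\ge\frac{c\,\ell^3\,\Sigma_m(u)}{128\max\{\delta,\ell/2\}} .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that \(D>0\). Choose lifts with \(x\cdot y=\cos(D/2)\). For \(z\in S^3\) write \(z\cdot x=\cos(\theta_1/2)\) and \(z\cdot y=\cos(\theta_2/2)\) with \(\theta_1,\theta_2\in[0,2\pi]\), and put \(S_l=\sin(\theta_l/2)\). The projection of \(\sigma\) onto the plane of \(x\) and \(y\) is uniform on the unit disc. Hence \((\theta_1,\theta_2)\) has density \(S_1S_2/(4\pi\delta)\) on the region
\[
 |\theta_1-\theta_2|\le D,\qquad D\le\theta_1+\theta_2\le4\pi-D .
\]

Consider the intervals \(I_j=[a_j,a_j+\ell]\) and \(2\pi-I_j\) for \(m\le j<k\), together with \([\pi-\ell/2,\pi+\ell/2]\). By Lemma~\ref{lem:zeros} they lie in different arches of \(Q\). For each such interval \(I\) the conditions on \(\theta_1+\theta_2\) hold throughout \(I\times I\). On this square the two values of \(R_u=\Psi g_u/(2\sin^2(\theta/2))\) have the same sign, and~\eqref{eq:arch} gives
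\[
 S_1S_2\min_{l=1,2}|R_u(\theta_l)|\ge\frac{\pi c}4\,e_I\min_{l=1,2}p_I(\theta_l),
 \qquad e_I=\min_Ig_u\cdot\min_{I\times I}\frac{S_1}{S_2}.
\]
For the middle interval \(e_I\ge\cos(\ell/4)\). For \(I_j\) and its reflection, concavity of the sine gives \(S_1/S_2\ge a_j/(a_j+\ell)\). Thus \(e_I\ge\frac j{j+1}g_u((j+\frac32)\ell)\) by~\eqref{eq:zeros}, and \(\sum_Ie_I\ge\Sigma_m(u)\).

For \(0<t<\ell/4\) the set \(\{p_I>t\}\) is an interval of length \(L\), where \(L^2=\ell^2-4\ell t\). The part of its square in the strip \(|\theta_1-\theta_2|\le D\) has area at least \(L\min\{L,D\}\ge L^2\min\{1,D/\ell\}\). Integrating in \(t\), we find that the integral of \(\min_lp_I(\theta_l)\) over the part of \(I\times I\) in the strip is at least \(\min\{1,D/\ell\}\,\ell^3/8\). Therefore
\[
 O_{R_u}(x,y)\ge\frac1{4\pi\delta}\cdot\frac{\pi c}4\cdot\frac{\ell^3}8\,
 \min\{1,D/\ell\}\,\Sigma_m(u).
\]
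It remains to use \(D\ge2\delta\).
\end{proof}

\begin{theorem}\label{thm:gap}
For every integer \(k\ge1\) and every real \(r>1/2\),
\[
 E_{k,r}\le\Bigl(1-\frac1{500}\Bigr)h_{k,r},\qquad
 E^{\mathbb C}_{k,r}\le\Bigl(1-\frac1{2000}\Bigr)h_{k,r}.
\]
\end{theorem}

\begin{proof}
Let \(\mu\) and \(\Pi\) be as in Lemma~\ref{lem:pairs}. By~\eqref{eq:kappa} and~\eqref{eq:pairs},
\begin{equation}\label{eq:sum}
 \|G_r*\mu\|_1=\|\kappa*\mu\|_1
 \le h_{k,r}-\gamma\int_0^\infty\Bigl(\int O_{R_u}\,d\Pi\Bigr)\rho_r(u)\,du .
\end{equation}
In view of~\eqref{eq:dual} it suffices to prove that \(\int O_{R_u}\,d\Pi\ge\|R_u\|_1/500\) for every \(u>0\).

Let first \(N\le6\). With \(m=\lceil N/2\rceil\), Lemma~\ref{lem:overlap} applies to all pairs. Since \(g_u\ge1\) and \(\cos(\ell/4)>0.9\), the sum \(\Sigma_m(u)\) is at least \(0.9,\ 0.9,\ 2.2,\ 2.4,\ 4\) for \(N=2,\dots,6\), respectively. In each case \(\Sigma_m(u)\ge N^3/54\). Using \(\max\{\delta,\ell/2\}\le1\) and \(\|R_u\|_1\le2c\), we obtain
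\[
 \frac{O_{R_u}(x,y)}{\|R_u\|_1}\ge\frac{\pi^3}{256\cdot54}>\frac1{500}.
\]

Let now \(N\ge7\), so that \(\ell\le\pi/7\). Put \(Y=\sin2\ell\), and note that \(Y>3\ell/2\). Then
\[
 \frac1{\max\{\delta,\ell/2\}}\ge\frac{3\sqrt3}{2Y^3}\,(Y^2-\delta^2).
\]
Indeed, the maximum of \(\delta(Y^2-\delta^2)\) for \(\delta\ge0\) is \(2Y^3/(3\sqrt3)\), and \(3\sqrt3/(2Y)<2/\ell\). The right side is negative when \(D>4\ell\). Hence Lemma~\ref{lem:overlap} with \(m=2\) gives, for all pairs,
\[
 O_{R_u}(x,y)\ge\frac{3\sqrt3}{256}\,c\,\ell^3\,\Sigma_2(u)\,\frac{Y^2-\delta^2}{Y^3}.
\]
By~\eqref{eq:moment} the mean of the last fraction is at least
\[
 \frac{Y^2-2\sin^2\ell}{Y^3}=\frac{\cos2\ell}{4\sin\ell\cos^3\ell}\ge\frac{1-\tan^2\ell}{4\ell}.
\]
Thus
\begin{equation}\label{eq:mean}
 \int O_{R_u}\,d\Pi\ge\frac{3\sqrt3}{1024}\,(1-\tan^2\ell)\,c\,\ell^2\,\Sigma_2(u).
\end{equation}

Put \(Z=\cot(7\ell/4)\), so that \(\pi/7\le\ell Z\le4/7\). Since \(g_u\) decreases,
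\[
 \ell\,\Sigma_2(u)\ge\frac43\int_{7\ell/2}^\pi g_u\,d\theta=\frac43\cdot\frac2\tau\arctan(\tau Z).
\]
The function \(\arctan(\tau Z)\) increases with \(\tau\), and its quotient by \(\tau\) decreases. Lemma~\ref{lem:norm} therefore gives
\[
 \frac{c\,\ell\,\Sigma_2(u)}{\|R_u\|_1}
 \ge\frac43\max\Bigl\{\frac1\tau,\frac4\ell\Bigr\}\arctan(\tau Z)
 \ge\frac43\cdot\frac4\ell\arctan\frac{\ell Z}4\ge\frac43\cdot0.99\,Z .
\]
Finally \(1-\tan^2\ell>3/4\), and~\eqref{eq:mean} yields
\[
 \frac1{\|R_u\|_1}\int O_{R_u}\,d\Pi\ge\frac{3\sqrt3}{1024}\cdot0.99\cdot\frac\pi7>\frac1{500}.
 \qedhere
\]
\end{proof}

For the Laplacian itself the gain improves if we average over \(u\) instead of taking its worst value.

\begin{corollary}
For every \(k\ge1\) one has \(4k^2E_{k,1}\le0.998\,\beta_3\). For all sufficiently large \(k\) one has \(E_{k,1}\le0.99\,h_k\), and hence \(4k^2E_{k,1}<2.823\).
\end{corollary}

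\begin{proof}
The first bound follows from Theorem~\ref{thm:gap} and~\eqref{eq:beta}. For \(r=1\) we have \(\rho_1(u)=1/(4Q(iu))\) and \(h_k=c\int\rho_1\,du\). Let \(\mathbb E\) denote the mean for the probability density proportional to \(\rho_1\). By~\eqref{eq:sum} and~\eqref{eq:mean},
\[
 1-\frac{E_{k,1}}{h_k}\ge\frac{3\sqrt3}{1024}\,(1-\tan^2\ell)\,\ell^2\,\mathbb E\Sigma_2 .
\]
By~\eqref{eq:g}, \(g_u(\theta)\ge4/(\theta^2+u^2)\), so Jensen's inequality gives \(\mathbb Eg_u(\theta)\ge4/(\theta^2+\mathbb Eu^2)\). By~\eqref{eq:mono}, replacing \(Q\) by \(Q_0\) in the density can only increase \(\mathbb Eu^2\). Therefore
\[
 \limsup_{k\to\infty}N^2\,\mathbb Eu^2\le
 \frac{\int_0^\infty t^2(1+4t^2/\pi^2)\operatorname{sech}t\,dt}
      {\int_0^\infty(1+4t^2/\pi^2)\operatorname{sech}t\,dt}=\frac{3\pi^2}4 .
\]
Here we used the moments \(\pi/2\), \(\pi^3/8\), \(5\pi^5/32\) of \(\operatorname{sech}t\) of orders \(0,2,4\). It follows that
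\[
 \liminf_{k\to\infty}\ell^2\,\mathbb E\Sigma_2
 \ge\sum_{j\ge2}\frac{8j}{(j+1)(j^2+3j+3)}
 >\sum_{j\ge2}\frac8{(j+2)(j+3)}=2 .
\]
Since \(3\sqrt3/512>1/100\), the second bound follows.
\end{proof}

For \(k=r=1\) the gap can be computed exactly. The distance from a real function to the constants is half its oscillation. Writing \(G=G_1\), we get \(E_{1,1}=\frac12\max_{x,y}\|G_x-G_y\|_1\), because \(\sgn(G_x-G_y)\) has mean zero. By reflection, half this norm is the integral of \(G_x(z)\) against \(\sgn((x\cdot z)^2-(y\cdot z)^2)\). Let \(\psi\) be the polar angle from \(x\) in the plane of \(x\) and \(y\). The last sign is a shift of \(\sgn\cos2\psi\), and at each radius \(G_x\) increases with \(\cos2\psi\). The integral is thus largest when there is no shift, that is, for \(x\perp y\).

In this case put \(|x\cdot z|=\sin a\). Given \(a\), the probability that \(|y\cdot z|>|x\cdot z|\) is \((1-\tan a)_+\). Also \(G\,d\nu=-\pi^{-1}d(a\cos^2a)\)~\cite[\S\,3]{S2}, and \(G\) has mean zero. Hence
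\[
 E_{1,1}=\frac2\pi\int_0^{\pi/4}(1-\tan a)\,d(a\cos^2a)
 =\frac2\pi\int_0^{\pi/4}a\,da=\frac\pi{16}.
\]
This is about eleven percent below the value \(h_1\simeq0.22154\) of~\cite{S2}.

\section{Responses of high smoothness}\label{sec:smooth}

On the circle the Favard constants stay bounded as the smoothness grows. In this section we show that on \(\SU\) the linear constants are unbounded, and that the best constants are of smaller order. The letter \(C\) denotes absolute constants. The main step is an estimate for the heat semigroup.

\begin{lemma}\label{lem:heat}
If a complex measure \(\mu\) annihilates \(\cV_k\), then for all \(t>0\)
\[
 \|e^{-t\cL}\mu\|_1\le C\sqrt{\min\{k,1+t\lambda_k\}}\;e^{-t\lambda_k}\|\mu\| .
\]
\end{lemma}

\begin{proof}
If a measure \(\eta\) annihilates \(\cV_n\) and \(j\ge n\ge1\), then
\begin{equation}\label{eq:L2}
 \begin{aligned}
 \|P_j\eta\|_2^2&=(2j+1)\iint(\chi_j-\chi_{n-1})(\theta(x,y))\,d\eta(x)\,d\bar\eta(y)\\
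 &\le2(2j+1)(j-n+1)\|\eta\|^2 .
 \end{aligned}
\end{equation}
For \(tk\ge1\) we use \(\|\cdot\|_1\le\|\cdot\|_2\) and \(\lambda_{k+l}\ge\lambda_k+8kl\), and sum~\eqref{eq:L2} with \(n=k\). This gives the bound \(C\sqrt k\,e^{-t\lambda_k}\|\mu\|\), which suffices because \(t\lambda_k\ge k\). For \(tk^2<8\) the lemma holds because \(e^{-t\cL}\) does not increase total variation.

In the remaining range put \(m=\lfloor1/(tk)\rfloor\) and \(n=k-m\). Then \(1\le m\le k/8\) and \(\frac12\le mtk\le1\). Fix \(z\) and put
\[
 \eta=(w_m)_z\,\mu,\qquad\omega(x)=1-(x\cdot z)^2,\qquad
 \|\eta\|_*=\int(1+m^2\omega)\,d|\eta| .
\]
The mean of \(\eta\) over \(z\) is \(\mu\). By~\eqref{eq:w} the mean of \(\|\eta\|_*\) is at most \((1+\pi^2)\|\mu\|\). Since \(k/m\le\min\{k,t\lambda_k\}\), it suffices to prove that
\begin{equation}\label{eq:local}
 \|e^{-t\cL}\eta\|_1\le C\sqrt{k/m}\;e^{-t\lambda_k}\|\eta\|_* .
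\end{equation}

The measure \(\eta\) annihilates \(\cV_{n+1}\), and multiplication by \(\omega\in\cV_2\) changes spins by at most one. For \(|l-j|\le1\), Taylor's formula gives
\[
 e^{-t\lambda_l}=e^{-t\lambda_j}\bigl(1+t(\lambda_j-\lambda_l)\bigr)+\epsilon_{jl},
 \qquad|\epsilon_{jl}|\le32t^2(j+1)^2e^{-t\lambda_{j-1}} .
\]
Consequently
\begin{multline*}
 P_j(\omega e^{-t\cL}\eta)
 =e^{-t\lambda_j}P_j\bigl(\omega\eta+t[\cL(\omega\eta)-\omega\cL\eta]\bigr)\\
 +\sum_{|l-j|\le1}\epsilon_{jl}P_j(\omega P_l\eta).
\end{multline*}
Write \(\cL=-\sum_{a=1}^3X_a^2\) with orthonormal left-invariant vector fields. They commute with \(P_j\) and have norm at most \(\sqrt{\lambda_j}\) on its range, and
\[
 \cL(\omega\eta)-\omega\cL\eta=-(\cL\omega)\eta-2\sum_aX_a\bigl((X_a\omega)\eta\bigr).
\]
We have \(\cL\omega=8\omega-6\) and \(|X_a\omega|\le2\sqrt\omega\). Hence the measures \(\eta\), \(\omega\eta\), \((\cL\omega)\eta\), \((X_a\omega)\eta\) have total variations at most \(\|\eta\|_*\) times \(1\), \(m^{-2}\), \(6\), \(m^{-1}\), respectively. All of them annihilate \(\cV_n\).

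Put \(F=(1+m^2\omega)e^{-t\cL}\eta\). Then \(P_jF=0\) for \(j<n\). For \(j=n+l\) with \(l\ge0\), these formulas and~\eqref{eq:L2} give
\[
 \|P_jF\|_2\le C\sqrt{j(l+1)}\,\bigl(1+m^2t+mtj+(mtj)^2\bigr)e^{-t\lambda_{j-1}}\|\eta\|_* .
\]
Here \(m^2t\le1\) and \(mtj\le j/k\le1+l/m\). By convexity,
\[
 t\lambda_{j-1}\ge t\lambda_k+t(8k+4)(l-m-1)\ge t\lambda_k+4l/m-24 .
\]
It follows that
\begin{align*}
 \|F\|_2^2&\le Ck\,e^{-2t\lambda_k}\|\eta\|_*^2\sum_{l\ge0}(l+1)(1+l/m)^5e^{-8l/m}\\
 &\le Ckm^2e^{-2t\lambda_k}\|\eta\|_*^2 .
\end{align*}
Since \(\int(1+m^2\omega)^{-2}d\sigma\le Cm^{-3}\), the Cauchy--Schwarz inequality proves~\eqref{eq:local}.
\end{proof}

\begin{theorem}\label{thm:smooth}
For every integer \(k\ge1\) and every real \(r\ge1\),
\[
 \lambda_k^r\,h_{k,r}\ge\tfrac13\min\{k,r\},\qquad
 1\le\lambda_k^r\,E_{k,r}\le\lambda_k^r\,E^{\mathbb C}_{k,r}\le C\sqrt{\min\{k,r\}} .
\]
In particular, \(E^{\mathbb C}_{k,r}/h_{k,r}\to0\) whenever both \(k\) and \(r\) tend to infinity.
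\end{theorem}

\begin{proof}
Put \(q=\min\{k,r\}\), so that \(\lambda_{k+1}^r/\lambda_k^r=(1+2/k)^r\ge1+2q/k\). Pairing \(\kappa\) with \(-\cos(k+1)\theta=\frac12(\chi_k-\chi_{k+1})\) gives
\[
 2\lambda_k^r\,h_{k,r}\ge2k+1-\frac{(2k+3)k}{k+2q}
 =\frac{(4k+2)q-2k}{k+2q}\ge\frac{2q}3 .
\]
The function \(\lambda_k^{-r}\operatorname{Re}(x_1+ix_2)^{2k}\) belongs to \(W^r\). On the circle \(x_3=x_4=0\) it equals \(\lambda_k^{-r}\cos2k\psi\), whose distance from trigonometric polynomials of lower degree is \(\lambda_k^{-r}\). This gives the lower bound for \(E_{k,r}\).

For \(\mu\perp\cV_k\) we have \(G_r*\mu=\Gamma(r)^{-1}\int_0^\infty t^{r-1}e^{-t\cL}\mu\,dt\). Apply Lemma~\ref{lem:heat}, and then Jensen's inequality for the gamma distribution of \(t\lambda_k\), whose mean is \(r\). This gives \(\|G_r*\mu\|_1\le C\lambda_k^{-r}\sqrt{\min\{k,1+r\}}\,\|\mu\|\), and~\eqref{eq:dual} completes the proof.
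\end{proof}

We do not know whether the exponent \(1/2\) can be lowered.

\section{Spheres of arbitrary dimension}\label{sec:spheres}

We now turn to the question of~\cite{S1} in its original setting. Consider complex functions on \(S^d\) with \(\|\Delta f\|_\infty\le1\), with no assumption of parity. The Favard constant \(K(n,S^d)\) is the supremum of their uniform distances from the polynomials of degree less than \(n\). The Bohr constant \(H(n,S^d)\) is the supremum of the norms of those that are orthogonal to these polynomials. By Kamzolov's estimate, \(H(n,S^d)\le C_dn^{-2}\)~\cite{Kamzolov}.

In this section kernels are functions of \(t=x\cdot y\). We use the following results of~\cite[\S\,4]{S1}. The Green kernel is \(\int_0^\infty(\mathcal P_u-1)\rho(u)\,du\), where
\[
 \mathcal P_u(t)=\frac{1-e^{-2u}}{(1-2e^{-u}t+e^{-2u})^{(d+1)/2}},\qquad
 \rho(u)=\frac{1-e^{-(d-1)u}}{d-1}.
\]
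The monic polynomial of degree \(n\) with least integral norm on the sphere has simple zeros in \((-1,1)\), and its sign \(s\) annihilates lower degrees. If \(\kappa\) is the remainder of the Green kernel after interpolation at these zeros, then \(H(n,S^d)=\|\kappa\|_1\).

Let \(R_u\) now be the interpolation remainder of \(\mathcal P_u\) at the same zeros. Since \(\mathcal P_u^{(n)}>0\), it has the sign \(s\). Therefore \(\kappa=\int R_u\,\rho(u)\,du\) has this sign too, and
\begin{equation}\label{eq:sphere}
 \|R_u\|_1=\int\mathcal P_us\,d\sigma\le1,\qquad
 O_\kappa\ge\int_0^\infty O_{R_u}\,\rho(u)\,du .
\end{equation}

\begin{theorem}\label{thm:spheres}
For every \(d\ge2\) there is \(\varepsilon_d>0\) such that
\[
 K(n,S^d)\le(1-\varepsilon_d)\,H(n,S^d)\qquad\text{for all }n\ge2 .
\]
\end{theorem}

\begin{proof}
Let \(\mu\) have total variation one and annihilate the degrees below \(n\). Let \(w\) be any nonnegative polynomial kernel of degree less than \(n\) and integral one. The proof of~\eqref{eq:pairs} applies without change and gives
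\[
 \|\kappa*\mu\|_1\le H(n,S^d)-\tfrac14\int O_\kappa\,d\Pi .
\]
Under the joint law of \((x,y,z)\) in that proof, each of \(x\cdot z\) and \(y\cdot z\) has density \(w\) relative to the law of \(t\). By duality it suffices to bound \(\int O_\kappa\,d\Pi\) below by a fixed multiple of \(H(n,S^d)\). We do this first for each fixed \(n\), and then uniformly for large \(n\).

Fix \(n\ge2\) and take \(w=1+t\). The mean of \((x+y)\cdot z\) is then \(2/(d+1)\). Hence the compact set \(\{|x+y|\ge1/(d+1)\}\) has \(\Pi\)-measure at least \(1/(2d+2)\). The overlap \(O_\kappa\) is positive on this set. Indeed, since \(d\ge2\) and \(y\ne-x\), the common value of \(x\cdot v=y\cdot v\) on the bisector runs through an interval. At some point of the bisector it is not a zero of \(\kappa\), and near this point \(\kappa_x\kappa_y>0\). By continuity, \(\int O_\kappa\,d\Pi\) has a positive lower bound independent of \(\mu\).

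For large \(n\) take the kernel of Newman and Shapiro~\cite{NS}, for which the mean of \(\arccos t\) is at most \(L/n\), with \(L\) depending only on \(d\). At least half of \(\Pi\) is then carried by pairs at distance at most \(4L/n\). We claim that \(O_{R_u}(x,y)\ge\varepsilon\) for all such pairs, all \(u\in[1/n,2/n]\) and all large \(n\), with some \(\varepsilon=\varepsilon(d)>0\). The integral of \(\rho\) over this interval is at least a fixed multiple of \(n^{-2}\). The theorem will therefore follow from the claim, \eqref{eq:sphere} and Kamzolov's estimate.

Suppose that the claim fails. Then the overlap tends to zero along a sequence with \(n\to\infty\) and \(nu\to a\in[1,2]\). The interpolant \(p_u=\mathcal P_u-R_u\) has integral norm at most two. The reproducing kernel of the polynomials of degree less than \(n\) is bounded by their dimension, so \(\|p_u\|_\infty\le C_dn^d\). The entire functions \(n^{-d}p_u(\cos(\xi/n))\) thus have type at most one and are uniformly bounded on the real axis. A subsequence converges to an entire function \(p\). Along it, locally uniformly for real \(\xi\),
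\[
 n^{-d}R_u\Bigl(\cos\frac\xi n\Bigr)\longrightarrow
 \frac{2a}{(a^2+\xi^2)^{(d+1)/2}}-p(\xi).
\]
The first term is not entire, so the limit is a nonzero real-analytic function. Choose \(\xi_0>4L\) and \(0<\beta<\xi_0\) such that its modulus exceeds \(2\beta\) for \(|\xi-\xi_0|\le\beta\). Since \(d\ge2\), for large \(n\) there is a point at distance \(\xi_0/n\) from both \(x\) and \(y\). On the ball of radius \(\beta/n\) about this point the two translates of \(R_u\) have the same sign and modulus at least \(\beta n^d\). The measure of the ball is at least a fixed multiple of \(n^{-d}\). The overlap is thus bounded below, which is a contradiction.
\end{proof}

The assumption \(d\ge2\) entered through the bisector. On the circle it consists of two points, both of which can be zeros of the residual kernel, and Favard's theorem shows that there is no gap.

\medskip\noindent\emph{Methods and tools.} No machine computation is used in this paper. The decimal values of \(\beta_3\) and \(h_1\) are quoted from~\cite{S2}.

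\end{document}
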